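\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\gp}{\mathfrak p}
\newcommand{\CB}{\mathbf C}
\newcommand{\OB}{\mathbf O}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Iw}{I^{\mathrm w}}

\begin{document}

\title{Wild ramification and blocks of finite monodromy groups}
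\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of $G$-covers of a curve in characteristic $p$ with prescribed
local monodromy decomposes according to the $p$-blocks of $G$. The decomposition obeys
an analogue of Brauer's second main theorem, with wild inertia groups in place of
$p$-elements. There is no restriction on the finite group, the prime, the curve, or the
ramification. As consequences, we characterize the defect groups of a block by means of
covers of $\G_m$, and we deduce the existence of wild covers and of hypergeometric
sheaves from character tables.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group. On a complex curve of genus $g$, the number of $G$-covers with
local monodromies $c_1,\dots,c_m$, trivialized at the branch points, is given by the formula
of Frobenius
$$\sum_{\chi\in\Irr(G)}\Bigl(\frac{|G|}{\chi(1)}\Bigr)^{2g-2+m}\chi(c_1)\cdots\chi(c_m).$$
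In characteristic $p$ dividing $|G|$, the formula fails. The number of tame covers depends
on the moduli of the curve, and wild local monodromy is not described by an element of $G$
at all. The theorems of Raynaud \cite{Ray1} and Harbater \cite{Har} say which groups occur
over an affine curve, but not which covers exist once the local extensions are fixed.

Katz and Tiep \cite{KT} study the case of this problem in which the curve is $\G_m$, the
ramification at $0$ is tame, and some irreducible representation of $G$ has Swan conductor
one at $\infty$. These covers are the hypergeometric sheaves with finite monodromy. They
find that $p$ is closely tied to the structure of $G$. For instance, outside small ranks, a
group of Lie type occurs only in its own characteristic. It is natural to ask what part of
the representation theory of $G$ controls covers in characteristic $p$ in general.

We give an answer in terms of $p$-blocks. The formula of Frobenius pairs each character at
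one branch point with the same character at all the others. Theorem \ref{main} says that in
characteristic $p$ this remains true for blocks. At a point with wild inertia group $P$, the
block $B$ is replaced by its Brauer correspondents in $\CB_G(P)$. In particular, $B$
contributes nothing unless every wild inertia group lies in a defect group of $B$.

On $\G_m$ this takes a concrete form. Fix a homomorphism $\rho\colon I(\infty)\to G$, and
let $T_\rho(\chi)$ be the sum, over all extensions of $\rho$ to $\pi_1(\G_m)$ which are tame
at $0$, of the value of $\chi$ on the inverse of the monodromy at $0$. By Theorems \ref{Gm}
and \ref{converse}, {\it the defect groups of $B$ are exactly the maximal wild inertia groups
of those $\rho$ for which $T_\rho$ is not identically zero on $\Irr(B)$.} The extension of
Katz and Gabber \cite{Ka-LGE} always gives one term of this sum, so the vanishing of the sum
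forces further covers to exist. Theorem \ref{exist} is the resulting existence theorem. It
applies to a given local extension, however small its conductor. We do not compute the
contribution of an individual block, which does depend on the curve.

The closest earlier work concerns groups whose order is divisible by $p$ exactly once. For
these, Raynaud \cite{Ray2} and Wewers \cite{We} describe the bad reduction of covers in terms
of wild covers of $\G_m$ and of the affine line, and Bouw and Osserman \cite{BO} use this to
compute certain Hurwitz numbers in characteristic $p$. See \cite{HOPS} for a survey. Our proof
does not describe stable reductions, and does not use the classification of finite simple
groups.

The method is to add $r$ generic branch points, weighted by the coefficients of the block
idempotent, and to let them approach one of the given branch points. A genus inequality for
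inseparable maps (\S\ref{sec:genus}) shows that if $r$ is divisible by a high power of $p$,
then modulo a high power of $p$ only covers with a simple local structure contribute
(\S\ref{sec:generic}). These covers are determined in \S\ref{sec:central}, and they produce
the Brauer homomorphism. The use of the Kodaira--Spencer map to control inseparability is
familiar from height inequalities, cf.\ \cite{Kim}. We also recall that $p$-power divisibility
of numbers of covers of generic curves plays a role in a 2026 preprint of OpenAI on Alperin's
weight conjecture. We have not been able to consult it, and we claim no priority for that
general idea.

\section{The basic setting}

\subsection*{1A. Framed covers}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, in which we fix a
compatible system of primitive roots of unity of order prime to $p$. A {\it cover} means a
$G$-torsor, not necessarily connected. The absolute Galois group of $k((t))$ is
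$I=\Iw\rtimes\langle\gamma\rangle$, where $\Iw$ is the wild inertia group and $\gamma$ is a
lift, of pro-order prime to $p$, of our generator of the tame quotient.

A {\it wild type} is a continuous homomorphism $\omega\colon\Iw\to G$. Write $P$ for its image
and $C:=\CB_G(P)$. An element $c\in G$ is {\it admissible} if $\omega$ extends to a
homomorphism $\rho_c\colon I\to G$ with $\rho_c(\gamma)=c$. The admissible elements, if there
are any, are the $p$-regular elements of one coset of $C$ in the normalizer of $P$. The case
$P=1$ is that of tame ramification.

Let $X/k$ be a smooth projective connected curve. Fix distinct points $x_1,\dots,x_m$, with
$m\ge1$, and a wild type $\omega_i$ at each $x_i$, with associated groups $P_i$ and $C_i$. For
admissible $c_1,\dots,c_m$, a {\it framed cover of type} $(c_1,\dots,c_m)$ is a cover of
$X\smallsetminus\{x_1,\dots,x_m\}$, together with an isomorphism, for each $i$, between its
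restriction to the punctured formal neighborhood of $x_i$ and the torsor defined by
$\rho_{c_i}$. Let
$$N(c_1,\dots,c_m)$$
be the number of isomorphism classes of these, and put $N(c_1,\dots,c_m)=0$ if some $c_i$ is
not admissible. We will also use framed covers with additional, unframed, tame branch points.

\begin{lem}\label{finite}
Let $K\supseteq k$ be a field, and let $y_1,\dots,y_r\in X(K)$ be distinct points different
from the $x_i$, with $r\ge0$. The set of framed covers of a given type over $\overline K$,
allowed to be tamely ramified at the $y_j$, is finite. It is unchanged when $\overline K$ is
replaced by a larger algebraically closed field. Each such cover is defined over the finite
separable extension of $K$ fixed by its stabilizer in $\Gal(K^{\mathrm{sep}}/K)$.
\end{lem}

\begin{proof}
Choose a Galois cover $X'\to X$ over $k$ which splits each $\rho_{c_i}$ locally. On $X'$, our
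covers are tame above the $y_j$ and \'etale elsewhere. So they come from an extension of
$\Gal(X'/X)$ by a tame fundamental group. The latter is topologically finitely generated, and
invariant under extension of algebraically closed fields \cite[Exp.\ XIII]{SGA1}. Finally,
\'etale covers are unaffected by purely inseparable base change, and a framed cover has no
nontrivial automorphism, so Galois descent applies.
\end{proof}

\subsection*{1B. Blocks}
Let $R$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with maximal
ideal $\gp$. We regard characters as $R$-valued. Let $B$ be a $p$-block of $G$, with idempotent
$\sum_g e(g)g\in RG$. We use the following standard facts \cite[Chapters 3--5]{N}.
\begin{enumerate}[\rm(B1)]
\item The class function $e$ vanishes on $p$-singular elements. If any class function vanishes on
$p$-singular elements, then so does its component in each block.
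\item Let $P$ be a $p$-subgroup and $C=\CB_G(P)$. Then $\sum_{g\in C}e(g)g$ is congruent modulo
$\gp$ to a unique central idempotent $b=\sum_{g\in C}b(g)g$ of $RC$. It is the sum of the
idempotents of the blocks of $C$ which induce to $B$.
\item We have $b\ne0$ if and only if $P$ lies in a defect group of $B$.
\end{enumerate}
As $B$ varies, the idempotents $b$ add up to $1$. We write $b_i$ for the idempotent attached
to $P_i$.

\subsection*{1C. Statements of the theorems}

\begin{thm}\label{main}
For every block $B$ of $G$, the function
$$N_B(c_1,\dots,c_m):=\sum_{g\in C_i}b_i(g)\,N(c_1,\dots,c_ig,\dots,c_m)$$
is independent of $i\in\{1,\dots,m\}$. We have $N=\sum_BN_B$, and $N_B=0$ unless each of
$P_1,\dots,P_m$ lies in some defect group of $B$.
\end{thm}

In the tame case, this says that the coefficient of $\chi_1(c_1)\cdots\chi_m(c_m)$ in $N$ is
zero unless $\chi_1,\dots,\chi_m\in\Irr(G)$ all belong to the same block.

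\begin{rmk}
Take $p=2$, $G=\mathsf S_3$, and an elliptic curve $X$ with two tame points. Let $\chi$ be the
character of degree $2$, which forms a block by itself. A direct count gives, for $c_1,c_2$ of
odd order, $N=36+9\chi(c_1)\chi(c_2)$ if $X$ is ordinary, and $N=18+9\chi(c_1)\chi(c_2)$ if $X$
is supersingular. So $N$ depends on $X$, but no term $\chi(c_1)$ or $\chi(c_2)$ appears.
\end{rmk}

Now take $X=\PP^1$. Given $\rho\colon I(\infty)\to G$, let $\Ext(\rho)$ be the finite set of
homomorphisms $\varphi\colon\pi_1(\G_m)\to G$ which are tame at $0$ and restrict to $\rho$. Let
$g_\varphi$ be the inverse of the image of our generator of tame inertia at $0$. For a class
function $f$ on $G$, put
$$T_\rho(f):=\sum_{\varphi\in\Ext(\rho)}f(g_\varphi).$$
If $\rho=\rho_c$ is tame, then $T_\rho(f)=f(c)$. We put $T_{\rho_c}=0$ if $c$ is not admissible.

\begin{thm}\label{Gm}
Fix a wild type at $\infty$, with image $P$, and let $\chi\in\Irr(B)$. Then for all $c$,
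$$T_{\rho_c}(\chi)=\sum_{g\in\CB_G(P)}b(g)\,T_{\rho_{cg}}(\chi).$$
In particular, $T_{\rho_c}(\chi)=0$ unless $P$ lies in a defect group of $B$.
\end{thm}

Brauer's second main theorem is the same identity for the function $c\mapsto\chi(uc)$ on the
$p$-regular elements of $\CB_G(u)$, where $u$ is a $p$-element and $P=\langle u\rangle$.

\section{A genus inequality for inseparable maps}\label{sec:genus}

Fix an integer $n\ge2$ which is prime to $p$ and divisible by the order of every $p$-regular
element of $G$. Let $r$ be a positive multiple of $n^2$, and let $\kappa:=k(z_1,\dots,z_r)$ be a
rational function field. Consider the smooth projective curves
$$Z_1\colon\ w_1^{\,n}=\prod_{j=1}^r(z-z_j),\qquad Z_2\colon\ w_2^{\,n^2}=\prod_{j=1}^r(z-z_j).$$
They are totally ramified over each $z_j$, and \'etale over the rest of $\PP^1$. We map $Z_2$ to
$Z_1$ by $w_1=w_2^n$. The point of the next lemma is that its error term does not involve $r$.

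\begin{lem}\label{genus}
Let $\kappa'/\kappa$ be a finite extension of inseparable degree at most $p^\nu$, and let
$Z:=Z_2\otimes\kappa'$. Let $F$ be an integral regular curve with a finite map of degree $d$ to
$Z$. Then, with Euler characteristics taken over $\kappa'$,
$$\chi(\sO_F)\le d\bigl(\chi(\sO_Z)+\Lambda\bigr),\qquad \Lambda:=n^2(\nu+1)\log_pd.$$
\end{lem}

\begin{proof}
We use differentials over $k$, not over $\kappa'$. For any integral regular projective curve
$F/\kappa'$, the sheaf $\Omega_F:=\Omega_{F/k}$ is locally free of rank $r+1$. Its determinant is
isomorphic to the dualizing sheaf of $F/\kappa'$, so $\deg\Omega_F=-2\chi(\sO_F)$.

\smallskip
(i) First we embed $\Omega_{\PP^1}(\log\Delta)$ in $\sO(\nu+1)^{r+1}$, where
$\Delta=\{z_1,\dots,z_r\}\subset\PP^1_{\kappa'}$. It suffices to show that the logarithmic vector
fields having a pole of order at most $\nu+1$ at $\infty$, and no other pole, span the tangent
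space at the generic point.

Let $V\subseteq\kappa'^{\,r}$ consist of the vectors $(\partial z_1,\dots,\partial z_r)$, for
$\partial$ a $k$-derivation of $\kappa'$. Its codimension is $\dim\Omega_{\kappa'/\kappa}\le\nu$. By
row reduction, $V$ is spanned by vectors with at most $\nu+1$ nonzero coordinates. So the
derivations of $\kappa'$ are spanned by those $\partial$ for which
$J=\{j\mid\partial z_j\ne0\}$ has size at most $\nu+1$. Extend such a $\partial$ by $\partial z=0$.
Then $\prod_{j\in J}(z-z_j)\cdot\partial$ is a vector field of the required kind. Next, there is a
nonzero $h\in\kappa'[z]$ of degree at most $\nu$ with $(h(z_j))_j\in V$, say
$h(z_j)=\partial z_j$. Then $\partial+h\,\partial/\partial z$ is also of the required kind, and
supplies the remaining direction.

Since $\Omega_Z$ is contained in the pullback of $\Omega_{\PP^1}(\log\Delta)$, we conclude that on a
curve of degree $d'$ over $Z$, every subsheaf of rank at most $\log_pd$ of the pullback of
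$\Omega_Z$ has degree at most $d'\Lambda$.

\smallskip
(ii) Let $F_i$ be the regular projective curve whose function field is the compositum
$\kappa'(F)^{p^i}\kappa'(Z)$. Let $d_i$ be its degree over $Z$, and put
$$\lambda_i:=\frac{\deg\Omega_{F_i}}{d_i}-\deg\Omega_Z.$$
For large $i$, the map $F_i\to Z$ is separable, and so $\lambda_i\ge0$.

The map $F_i\to F_{i+1}$ is purely inseparable of exponent at most one, so locally it has a
$p$-basis \cite{KN}. Hence $M_i:=\Omega_{F_i/F_{i+1}}$ is locally free, of rank at most $\log_pd$,
and we have an exact sequence
$$0\to\mathrm{Frob}^*M_i\to\Omega_{F_{i+1}}|_{F_i}\to\Omega_{F_i}\to M_i\to0,$$
whose first map sends $dx$ to $d(x^p)$. With $\mu_i:=\deg(M_i)/d_i$, this gives
$\lambda_i=\lambda_{i+1}-(p-1)\mu_i$.

At the generic point we have $M_i=\Omega_{F_i/Z}$. So the map from $\Omega_Z|_{F_i}$ to
$\ker(\Omega_{F_i}\to M_i)$ is generically surjective, and its kernel has the same rank as $M_i$.
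By (i), $\lambda_i-\mu_i\ge-\Lambda$. Eliminating $\mu_i$, we get
$$p\lambda_i\ge\lambda_{i+1}-(p-1)\Lambda.$$
By descending induction $\lambda_0\ge-\Lambda$, which implies the lemma.
\end{proof}

\section{Covers of discs and annuli}\label{sec:discs}

Let $L$ be a complete algebraically closed nonarchimedean field of residue characteristic $p$.
We work on the Berkovich line over $L$, and write $\eta_s$ for the point given by the disc of
radius $s$ about $0$. A {\it residue disc} is an open disc $\{|t-y|<|y|\}$ with $y\in L^\times$.
An open annulus about $0$, which may be a punctured disc, is the disjoint union of its skeleton
$\{\eta_s\}$ and of residue discs.

Given a cover and a point $x$ of type $2$ or $3$, let $\delta(x)\ge0$ be minus the logarithm of
the different of the extension of completed residue fields at $x$. By \cite{CTT}, $\delta$ is
continuous and piecewise linear in the logarithm of the radius. It vanishes exactly where the
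extension is tame, and it is unchanged by tame base change. In particular it vanishes near any
$L$-point whose inertia group has order prime to $p$.

\begin{defn}
Suppose that a residue disc $\Delta$ contains just one branch point $y$, whose inertia group has
order prime to $p$ and may be trivial. We call $y$ {\it central} if the inertia group of a point
above $y$ is central in the stabilizer of the connected component, over $\Delta$, which contains
that point.
\end{defn}

If $y$ is central, the cover of $\Delta$ is the twist of an \'etale cover of $\Delta$ by a Kummer
cover defined by a root of $t-y$. This twist does not change $\delta$. For any other $L$-point
$y'$ of $\Delta$, the Kummer covers defined by $t-y$ and $t-y'$ agree near the boundary of
$\Delta$. Therefore {\it we can move a central branch point anywhere in $\Delta$ without changing
the cover outside $\Delta$.}

\begin{lem}\label{convex}
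\begin{enumerate}[\rm(i)]
\item Suppose a cover of an open annulus is \'etale outside finitely many central branch points.
Then $\delta(\eta_s)$ is a convex function of $\log s$.
\item An \'etale cover of an open disc is trivial if $\delta$ tends to $0$ at the boundary.
\item An \'etale cover of an open annulus is a union of Kummer covers of degree prime to $p$ if
$\delta$ vanishes on the skeleton.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ be a point of type $2$ on the skeleton. Let $y$ be a point above it, of degree $n_y$
and residual genus $g(y)$, and let $q$ be the inseparable degree of the residue extension. For a
branch $v$ at $y$, let $n_v$ be its degree, and $s_v$ the slope of $\delta$ along the image branch
at $x$. The local Riemann--Hurwitz formula \cite[Theorem 4.5.4]{CTT} reads
$$\sum_v(n_vs_v+n_v-1)=2g(y)-2+2n_y.$$
The usual formula, for the separable part of the map of residue curves, gives
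$\sum_v(n_v/q-1)\le2g(y)-2+2n_y/q$. Subtract, and divide by $n_y$. Summing now over the branches
$\beta$ at $x$, we get
\begin{equation}\label{slopes}
\sum_\beta(s_\beta+1-1/q)\ge2(1-1/q).
\end{equation}
For a connected \'etale cover $V$ of an open disc, of finite genus and with $\epsilon$ ends, the
Riemann--Hurwitz formula for wide open domains \cite[\S4.5]{CTT} gives
$$\sum_v(n_vs_v+n_v-1)=2-2g(V)-2\epsilon\le0,$$
where $v$ runs over the ends, oriented inward. In the Galois case, it follows that
$s_v\le-1+1/n_v$. Apply this to a residue disc at $x$, untwisted if it contains a branch point, and
shrunk slightly. Untwisting changes neither $\delta$ nor the $p$-part of $n_v$, and $q$ divides
$n_v$. So each residue disc contributes at most $0$ to \eqref{slopes}. Hence the two slopes along
the skeleton have nonnegative sum.

(ii), (iii) On the path from any $L$-point of the disc to the boundary, $\delta$ is convex by (i)
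and tends to $0$ at both ends. So it vanishes. The same holds on each residue disc of the annulus.
Thus both covers are tame everywhere, and we conclude by \cite[Theorems 6.3.2, 6.3.5]{Ber}.
\end{proof}

\section{Generic branch points}\label{sec:generic}

\subsection*{4A. Two situations}
Let $K_0$ be a complete discretely valued field with residue field $k$. Let $K$ be the completion of
$K_0(z_1,\dots,z_r)$ for the Gauss valuation, so that its residue field is $\kappa$. Let $L$ be the
completion of $\overline K$. We define a finite set $\sS_r$ of covers over $\overline K$ in each of two
situations.
\begin{enumerate}[\rm(I)]
\item Here $K_0$ is a finite extension of $k((a))$. We take $X$, the $x_i$ and admissible $c_i$ as
in \S1A. We choose an index $i$, and a function $t\in k(X)$ which is a uniformizer at $x_i$. It
identifies the residue class of $x_i$ with the disc $D=\{|t|<1\}$. Let $y_j\in D$ be the point
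$t=az_j$, and put $z:=t/a$. Then $\sS_r$ is the set of framed covers of type $(c_1,\dots,c_m)$
which are allowed to be tamely ramified at $y_1,\dots,y_r$.
\item Here $K_0$ has characteristic zero, $X=\PP^1$ with coordinate $z$, and $y_j=z_j$. We fix a
$p$-regular element $c$. Then $\sS_r$ is the set of covers of
$\PP^1\smallsetminus\{0,y_1,\dots,y_r,\infty\}$ which are framed at $0$ with monodromy $c$, and have
$p$-regular monodromy at the other punctures.
\end{enumerate}
We write $g_j$ for the monodromy at $y_j$, and in case (II) $g_\infty$ for that at $\infty$. The
$y_j$ lie in distinct residue discs. The field of definition $K'$ of a cover in $\sS_r$ has degree
over $K$ equal to the length of its Galois orbit.

\subsection*{4B. Most branch points are central}

\begin{prop}\label{most}
In either situation, for each $\nu\ge1$ there is a constant $A$, independent of $r$, with the
following property. For each $r$, after a finite extension of $K_0$, every cover $Y\in\sS_r$ whose
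Galois orbit has length not divisible by $p^\nu$ has at most $A$ noncentral points among
$y_1,\dots,y_r$.
\end{prop}

\begin{proof}
(i) View $Y$ as a smooth projective curve over its field of definition $K'$. The map
$z\colon Y\to\PP^1$ is separable, of degree $d$ independent of $r$. For $l=1,2$, let $\sZ_l$ be
the smooth model over the integers of $K'$ given by the equation of $Z_l$. Let $Y_l$ be the
normalization of $Y\times_{\PP^1}\sZ_{l,K'}$, and $\sY_l$ the normalization of $\sZ_l$ in $Y_l$.
Then $\sY_l$ is finite and flat of degree $d$ over $\sZ_l$.

We apply Epp's theorem on the elimination of ramification \cite{Epp,Ku} to the finitely many
covers in $\sS_r$. Its hypothesis holds because all the residue fields are finitely generated over
$k$. After a finite extension of $K_0$, a uniformizer of $K_0$ remains a uniformizer in $K'$ and at
the generic points of the special fibers $\overline Y_l$ of $\sY_l$. Then each $\overline Y_l$ is
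reduced, and the residue field $\kappa'$ of $K'$ has degree $[K':K]$ over $\kappa$. Under our
assumption on the orbit, the inseparable degree of $\kappa'/\kappa$ is less than $p^\nu$.

\smallskip
(ii) By Abhyankar's lemma, $Y_l\to\sZ_{l,K'}$ is \'etale above the $z_j$. Its remaining
ramification comes from the fixed local monodromies and the ramification of $z\colon X\to\PP^1$,
and in case (II) from the point $\infty$. So its different has degree bounded independently of
$r$. With $Z=Z_2\otimes\kappa'$, flatness gives
$$\chi(\sO_{\overline Y_2})=\chi(\sO_{Y_2})\ge d\,\chi(\sO_Z)-A_0,$$
where $A_0$ is independent of $r$. By Lemma \ref{genus}, applied to each component, the
normalization of $\overline Y_2$ has Euler characteristic at most $d(\chi(\sO_Z)+\Lambda)$. Hence
$\overline Y_2$ has at most $A:=A_0+d\Lambda$ points which are not regular.

\smallskip
(iii) It remains to show that $y_j$ is central if $\overline Y_2$ is regular above $z_j$. Above a
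neighborhood of $z_j$, the scheme $\sY_1\times_{\sZ_1}\sZ_2$ is Cohen--Macaulay, with smooth generic
fiber and generically reduced special fiber. So it is normal there, and agrees with $\sY_2$.

Let $y$ be a point of $\overline Y_1$ above $z_j$, with local ring $S$. Then $S[w_2]/(w_2^n-w_1)$ is
regular. As $n\ge2$, it follows that $S$ is regular with uniformizer $w_1$. Therefore
$\sO_{\sY_1,y}/(w_1)$ is a discrete valuation ring. This means that exactly one closed point
$\tilde y$ of $Y_1$ with $w_1=0$ specializes to $y$.

Now $Y_1\to X_{K'}$ is a cover with group $G\times\mu_n$. Choose $y$ so that $\tilde y$ lies over
$y_j$. By the uniqueness of $\tilde y$, the stabilizer of $y$ is the decomposition group of $\tilde y$.
The inertia group of $\tilde y$ is tame of order $n$, and $\mu_n\subset K'$, so it is central in this
decomposition group. The stabilizer of a geometric component of the tube of $y$ is contained in
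the stabilizer of $y$. Projecting to $G$, we see that $y_j$ is central.
\end{proof}

We call a cover in $\sS_r$ {\it central} if all of $y_1,\dots,y_r$ are central. Given $R$-valued class
functions $e$ and $f$ on $G$, define the {\it weight} of a cover to be $\prod_je(g_j)$ in case (I),
and $f(g_\infty^{-1})\prod_je(g_j)$ in case (II).

\begin{cor}\label{weights}
Given $\nu$, let $r=n^2p^M$ with $M$ sufficiently large. Then the total weight of the noncentral
covers in $\sS_r$ is divisible by $p^\nu$.
\end{cor}

\begin{proof}
Let $W_s$ be the total weight of the covers whose noncentral points are exactly $y_1,\dots,y_s$.
Each permutation of $z_1,\dots,z_r$ extends to an isometric automorphism of $\overline K$ over $K_0$.
So the total in question is $\sum_{s\ge1}\binom rsW_s$. The Galois group of $K$ preserves both the
weight and the set of noncentral points. Hence $p^\nu$ divides $W_s$ for $s>A$, by Proposition
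\ref{most}. For $1\le s\le A$ and $M$ large, $p^\nu$ divides $\binom rs$.
\end{proof}

\section{The structure of central covers}\label{sec:central}

Let $\pi$ be the tame fundamental group of $\PP^1\smallsetminus\{0,z_1,\dots,z_r,\infty\}$ over
$\overline\kappa$. By Grothendieck's specialization theorem \cite[Exp.\ XIII]{SGA1}, it is the quotient
of the fundamental group in characteristic zero which classifies the covers with good tame
reduction. In particular it is generated by elements $\gamma_0,\gamma_1,\dots,\gamma_r,\gamma_\infty$
with product $1$, each a distinguished generator of an inertia group.

\subsection*{5A. Characteristic zero}

\begin{prop}\label{zero}
Let $c\in G$ be $p$-regular, and let $e$ and $f$ be $R$-valued class functions which vanish on
$p$-singular elements. Given $\nu$, let $r=n^2p^M$ with $M$ sufficiently large. Then
$$\sum_{\substack{\psi\colon\pi\to G\\ \psi(\gamma_0)=c}}f\bigl(\psi(\gamma_\infty)^{-1}\bigr)
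\prod_{j=1}^re\bigl(\psi(\gamma_j)\bigr)\equiv
\sum_{g_1,\dots,g_r\in G}f(cg_1\cdots g_r)\prod_{j=1}^re(g_j)\pmod{p^\nu}.$$
\end{prop}

\begin{proof}
By Riemann's existence theorem, the right side is the total weight of $\sS_r$ in case (II). The left
side is the total weight of the covers with good tame reduction. By Corollary \ref{weights}, it is
enough to show that these are exactly the central covers.

A cover with good tame reduction is Kummer on each residue disc, hence central. Conversely, for a
central cover the function $\delta(\eta_s)$ is convex by Lemma \ref{convex}(i). It vanishes near $0$
and near $\infty$, so it vanishes identically. Thus the cover is unramified at $\eta_1$. By Lemma
\ref{convex}(ii), (iii), it is trivial or Kummer on each component of $\PP^1\smallsetminus\{\eta_1\}$.
So it has good tame reduction.
\end{proof}

\subsection*{5B. Characteristic $p$}
We now consider case (I), and write $\omega,P,C,c$ for $\omega_i,P_i,C_i,c_i$. Every power series over
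$k$ converges on $D$, so a finite extension of $k((t))$ defines a finite cover of $D$. Let $k((u))$ be
the extension cut out by $\rho_c$, and let $\tilde D=\{|u|<1\}\to D$ be the corresponding cover.

\begin{lem}\label{move}
Let $Y\in\sS_r$ be central, and let $W$ be its pullback to $\tilde D$. Then the function $\delta$ of $W$
vanishes at every point $\eta_s$ of $\tilde D$, $0<s<1$.
\end{lem}

\begin{proof}
Suppose not. We will show that $W$ has both infinitely many and finitely many conjugates under a
suitable family of automorphisms of $L$. Let $E$ be the algebraic closure of $k(a,z_1,\dots,z_r)$ in
$L$. It is dense, with value group $|a|^\Q$.

\smallskip
(i) Because of the framing, $W$ is trivial near $u=0$. By continuity, we can find $s\notin|a|^\Q$,
bounded away from $1$, with $\delta(\eta_s)$ positive and as small as we like. The completed residue
field $\mathcal H$ of $\eta_s$ consists of the Laurent series in $u$ which converge at radius $s$.
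For some $l\le|G|$ prime to $p$, the monodromy group of $W$ over $\mathcal H(u^{1/l})$ is a nontrivial
$p$-group. So it has a quotient of order $p$, given by an equation $y^p-y=\theta$. We may take for
$\theta$ a finite sum
$$\theta=\sum_{p\nmid h}\alpha_hu^{h/l},\qquad\alpha_h\in E.$$
Then $0<(1-1/p)\log|\theta|\le\delta(\eta_s)$. Let $\alpha u^{h/l}$ be the dominant term. If
$|\alpha|=1$, then $h<0$ and $|\theta|\ge s^{-1/|G|}$, which is impossible for $\delta(\eta_s)$ small.
So $|\alpha|\ne1$.

\smallskip
(ii) The valuation is trivial on $k(z_1,\dots,z_r)$. Hence $\alpha,z_1,\dots,z_r$ is a transcendence
basis of $E/k$. Choose elements $\beta_1,\beta_2,\ldots$ of $E$ with distinct absolute values in the
interval $(1/|\theta|,1)$. The embedding of $k(\alpha,z_1,\dots,z_r)$ in $E$ which fixes $k$ and the
$z_j$ and sends $\alpha$ to $\alpha(1+\beta_j)$ is isometric. It extends to an isometric automorphism
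$\iota_j$ of $E$, and then of $L$. For $j\ne j'$, the difference $\iota_j(\theta)-\iota_{j'}(\theta)$
has a term of absolute value greater than $1$, and all its exponents are prime to $p$. So the
Artin--Schreier classes of the $\iota_j(\theta)$ are distinct. Consequently the restrictions of the
$\iota_j(W)$ to $\mathcal H$ fall into infinitely many isomorphism classes.

\smallskip
(iii) Some positive power of $a$ is the product of a power of $\alpha$ and a unit. The residue of this
unit is algebraic over $\kappa$, on which each $\iota_j$ acts trivially. Therefore the residue of
$\iota_j(a)/a$ takes only finitely many values. Choose a unit $\epsilon$ representing each of them.

The cover $\iota_j(Y)$ is a framed cover of type $(c_1,\dots,c_m)$, with central branch points at
$t=\iota_j(a)z_1,\dots,\iota_j(a)z_r$. Move these within their residue discs to
$\epsilon az_1,\dots,\epsilon az_r$, for the appropriate $\epsilon$. The resulting cover of $X_L$ is
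algebraic by GAGA, and by Lemma \ref{finite} it belongs to a finite list. Moving the branch points
does not affect the restriction to $\mathcal H$. This contradicts (ii).
\end{proof}

Let $\Pi$ be the fundamental group classifying finite covers of $D$ which are \'etale outside
$\{0,y_1,\dots,y_r\}$, based at the punctured formal neighborhood of $0$. The extensions of $k((t))$
give a map $\Pi\to I$. Restriction of tame covers of the $z$-line gives a map $\Pi\to\pi$, which is
surjective because a connected tame cover has connected reduction. Both maps are compatible with the
Kummer covers of $t$. So we obtain a map
\begin{equation}\label{Pi}\tag{$*$}
\Pi\longrightarrow I\times_{\langle\gamma\rangle}\pi=\Iw\rtimes\pi,
\end{equation}
where $\gamma_0$ acts on $\Iw$ as $\gamma$, and $\gamma_1,\dots,\gamma_r$ act trivially. The inertia
group at $0$ maps onto $\Iw\rtimes\langle\gamma_0\rangle$, so \eqref{Pi} is surjective.

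Let $\Psi$ be the set of homomorphisms $\psi\colon\pi\to G$ with $\psi(\gamma_0)=c$ and
$\psi(\gamma_j)\in C$ for $1\le j\le r$. The pairs $(\omega,\psi)$ with $\psi\in\Psi$ are exactly the
extensions of $\rho_c$ to $\Iw\rtimes\pi$. They define pairwise nonisomorphic covers $Y_\psi$ of $D$,
framed at $0$. On the residue disc of $y_j$, the monodromy group of $Y_\psi$ lies in a conjugate of
$P\times\langle\psi(\gamma_j)\rangle$, so $y_j$ is central.

\begin{prop}\label{structure}
The restriction to $D$ of each central cover in $\sS_r$ is $Y_\psi$ for a unique $\psi\in\Psi$. The
number of central covers giving a particular $\psi$ is
$$N\bigl(c_1,\dots,c_{i-1},\psi(\gamma_\infty)^{-1},c_{i+1},\dots,c_m\bigr).$$
\end{prop}

\begin{proof}
(i) Let $Y$ and $W$ be as in Lemma \ref{move}, and let $\tilde\eta\in\tilde D$ be the point above
$\eta_{|a|}$. The complement of $\tilde\eta$ and $0$ consists of two annuli and of residue discs. By
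Lemmas \ref{move} and \ref{convex}(iii), $W$ is Kummer on each annulus. On each disc, $W$ is either
\'etale, or the twist of an \'etale cover by a root of some $t-az_j$. That \'etale cover is trivial by
Lemma \ref{convex}(ii).

The cover $W$ is unramified at $\tilde\eta$. The residue curve of $\tilde\eta$ is purely inseparable
over the line with coordinate $z^{1/l}$, where $l$ is the order of $c$. So the reduction of $W$ descends
to this line. By the last paragraph, it is tame above $0,z_1,\dots,z_r,\infty$ and \'etale elsewhere.
Thus it is given by a homomorphism from an open subgroup of $\pi$ to $G$. This homomorphism defines a
second cover $W'$ of $\tilde D$.

The cover $\mathrm{Isom}(W,W')$ has a section near $\tilde\eta$. On each of the annuli and discs above,
it is a union of Kummer covers, each of which stays connected on the end adjacent to $\tilde\eta$.
[On a disc, $t-az_j$ has $p$-power degree.] So the section extends, and $W\cong W'$. It follows that
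the homomorphism $\Pi\to G$ defined by $Y$ is trivial on the kernel of \eqref{Pi}. This proves the
first assertion.

\smallskip
(ii) Put $c':=\psi(\gamma_\infty)^{-1}$. On the annulus $|a|<|t|<1$, the cover $Y_\psi$ is isomorphic to
the cover defined by $\rho_{c'}$. Fix an isomorphism. Given a cover in $\sS_r$ which restricts to
$Y_\psi$, replace $Y_\psi$ on $D$ by the cover defined by $\rho_{c'}$. By GAGA, we get a framed cover of
$X_L$ of type $(c_1,\dots,c',\dots,c_m)$, with no other branch points. Conversely, any such cover is
defined over $k$ by Lemma \ref{finite}. So its framing at $x_i$ extends over all of $D$, and we can
reverse the replacement. The two operations are mutually inverse.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$, and write $c,C,b$ for $c_i,C_i,b_i$. Let $f$ be $N$ viewed as a function of its $i$th variable.
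If $cC$ contains no admissible element, all the sums in the theorem are zero. Otherwise put
$H:=C\langle c\rangle$. The function $f$ is supported on the $p$-regular elements of $cC$ and is invariant
under conjugation by $C$, so it is a class function on $H$. Also, $b$ is a central idempotent of $RH$.
By (B1) for $H$, the $i$th sum vanishes when $c$ is $p$-singular, as the other sums obviously do. We may
therefore assume that all of $c_1,\dots,c_m$ are admissible.

Let $e$ be the coefficient function of the idempotent of $B$, and let $\Sigma_r$ be the total weight of
$\sS_r$ in case (I). The point $(y_1,\dots,y_r)$ lies over the generic point of $X^r$. So by Lemma
\ref{finite}, $\Sigma_r$ can be computed over an algebraic closure of $k(X^r)$. In particular, {\it it does
not depend on $i$.}

Fix $\nu$, and take $r=n^2p^M$ with $M$ large. By Corollary \ref{weights} and Proposition \ref{structure},
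$$\Sigma_r\equiv\sum_{\psi\in\Psi}f\bigl(\psi(\gamma_\infty)^{-1}\bigr)
\prod_{j=1}^re\bigl(\psi(\gamma_j)\bigr)\pmod{p^\nu}.$$
Apply Proposition \ref{zero} to the group $H$, with $e$ replaced by its restriction to $C$, extended by
zero. We obtain
$$\Sigma_r\equiv\sum_{g_1,\dots,g_r\in C}e(g_1)\cdots e(g_r)\,f(cg_1\cdots g_r)\pmod{p^\nu}.$$
By (B2), $\sum_{g\in C}e(g)g=b+x$ for some central $x\in\gp RC$. Hence, for $M$ large,
$$(b+x)^r=b(1+x)^r+(1-b)x^r\equiv b\pmod{p^\nu}.$$
Thus $\sum_{g\in C}b(g)f(cg)$ is the $p$-adic limit of $\Sigma_r$ as $M\to\infty$, and so it is
independent of $i$. The remaining statements follow from (B3) and from $\sum_Bb=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gm}]
Take $x_1=\infty$, and $x_2=0$ with trivial wild type. The covers of $\G_m$ which are tame at $0$ and
framed at $\infty$ by $\rho_c$ correspond to the elements $\varphi$ of $\Ext(\rho_c)$. By the orthogonality
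relations, $\varphi$ has $\sum_\chi\chi(g_\varphi)\chi(h)$ framings at $0$ with monodromy $h$. So for all
$h\in G$,
$$N(c,h)=\sum_{\chi\in\Irr(G)}T_{\rho_c}(\chi)\chi(h).$$
Computing $N_B$ with $i=2$ and with $i=1$, we get
$$\sum_{\chi\in\Irr(B)}T_{\rho_c}(\chi)\chi(h)=
\sum_{\chi\in\Irr(G)}\ \sum_{g\in C}b(g)T_{\rho_{cg}}(\chi)\chi(h).$$
Now compare the coefficients of $\chi(h)$, and use (B3).
\end{proof}

\section{Converse and existence theorems}

\subsection*{7A. Defect groups}
The restriction on $P$ in Theorem \ref{Gm} is sharp for every block.

\begin{thm}\label{converse}
Let $B$ be a block of $G$, and $P$ a $p$-subgroup. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $P$ lies in a defect group of $B$.
\item There exist $\rho\colon I(\infty)\to G$ with $\rho(\Iw)=P$, and $\chi\in\Irr(B)$, such that
$T_\rho(\chi)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
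By Theorem \ref{Gm}, (ii) implies (i). For the converse, we first show that if $c$ is admissible and
centralizes $P$, then for every $R$-valued class function $f$,
\begin{equation}\label{cong}
T_{\rho_c}(f)\equiv f(c)\pmod\gp.
\end{equation}
We use induction on $|P|$, the case $P=1$ being clear. Let $Q$ be a central subgroup of order $p$ in $P$.
It centralizes the image of $\rho=\rho_c$, so it acts on $\Ext(\rho)$ by conjugation. Modulo $p$, only the
fixed points contribute to $T_\rho(f)$. So we may replace $G$ by $\CB_G(Q)$.

Let $\bar\rho$ be the induced map to $G/Q$. Any $\bar\varphi\in\Ext(\bar\rho)$ lifts to $G$, because
$\pi_1(\G_m)$ has cohomological dimension one. Its lifts form a torsor under $\Hom(\pi_1(\G_m),Q)$. By
Artin--Schreier theory, restriction identifies this group with $\Hom(I(0),Q)\times\Hom(I(\infty),Q)$. Hence
exactly one lift $\varphi$ lies in $\Ext(\rho)$, and $g_\varphi$ is the unique $p$-regular lift of
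$g_{\bar\varphi}$. Now \eqref{cong} follows from the induction hypothesis for $G/Q$.

Assume (i). The maximal pro-$p$ quotient of $I$ is free of infinite rank, so there is a surjection
$I\to P$. Let $\omega$ be its restriction to $\Iw$. Then every $p$-regular element of $C$ is admissible.
By (B1)--(B3), there is such an element $c$ with $e(c^{-1})\notin\gp$. The function $f(g):=e(g^{-1})$ is a
linear combination of the characters in $B$, and $T_{\rho_c}(f)\ne0$ by \eqref{cong}.
\end{proof}

\subsection*{7B. Covers with prescribed local monodromy}

\begin{thm}\label{exist}
Let $\rho=\rho_c\colon I(\infty)\to G$ have wild inertia group $P$. Suppose that $\chi(c)\ne0$ for some
$\chi\in\Irr(G)$ whose block has no defect group containing $P$. Then $\rho$ extends to a homomorphism
$\varphi\colon\pi_1(\G_m)\to G$, tame at $0$, whose image $J$ satisfies $P\not\le\OB_p(J)$. If the image of
$\rho$ is a maximal subgroup of $G$, then $\varphi$ is surjective.
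\end{thm}

\begin{proof}
Suppose that $\varphi\in\Ext(\rho)$ has image $J$, with $P\le\OB_p(J)$. The induced map to $J/\OB_p(J)$ is
tame at $0$ and $\infty$. So this quotient is cyclic, and $g_\varphi$ and $c$ have the same image in it. As
both are $p$-regular, they are conjugate, and $\chi(g_\varphi)=\chi(c)$. There is at least one such
$\varphi$, namely the Katz--Gabber extension \cite{Ka-LGE}, which has the same image as $\rho$. But
$T_\rho(\chi)=0$ by Theorem \ref{Gm}. Hence some $\varphi\in\Ext(\rho)$ has $P\not\le\OB_p(J)$. Its image
strictly contains that of $\rho$.
\end{proof}

\begin{cor}
Let $G$ be a finite reductive group in characteristic $p$. Then the conclusion of Theorem \ref{exist} holds
for every wildly ramified $\rho$. If $q$ is a power of $p$ and $G$ is $\mathrm{SL}_2(q)$,
$\mathrm{SU}_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, then every Galois extension of $k((t))$ whose group is a
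Borel subgroup of $G$ is the completion at $\infty$ of a connected $G$-cover of $\G_m$ which is tame at $0$.
\end{cor}

\begin{proof}
The Steinberg character has defect zero, and is nonzero on every $p$-regular element. In rank one, a Borel
subgroup is maximal.
\end{proof}

\begin{rmk}
Suppose that a representation $V$ of $G$ has Swan conductor one when composed with $\rho$. If the image of
$\varphi\in\Ext(\rho)$ is irreducible on $V$, then the resulting local system is hypergeometric
\cite[Theorem 8.5.3]{Ka-ESDE}. So Theorem \ref{exist} can produce hypergeometric sheaves with finite
monodromy without any study of exponential sums. The data in the following examples are from \cite{ATLAS}.

Take $p=3$ and $G=\mathrm M_{11}$. Let $\rho$ be given by $y^9-y=t^{-1/8}$, with image $3^2{:}8$. The
character of degree $45$ has defect zero, and takes the value $-1$ on elements of order $8$. The only maximal
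subgroup containing $3^2{:}8$ is the normalizer of $P$. Hence $\rho$ has a surjective extension. The
irreducible representations of degrees $10$ and $11$ then give hypergeometric sheaves with monodromy group
$\mathrm M_{11}$, as in \cite[Table 3]{KT}.

The argument does not need a small representation. Take $p=47$, and let $G$ be the Baby Monster, in which
$47{:}23$ is a maximal subgroup. The character of degree $4371$ has defect zero. It is nonzero on elements of
order $23$, since $4371\equiv1\pmod{23}$. Hence every Galois extension of $k((t))$ with group $47{:}23$,
including those of slope $1/23$, is the completion at $\infty$ of a connected $G$-cover of $\G_m$ which is
tame at $0$.
\end{rmk}

\begin{thebibliography}{Ka-ESDE}

\bibitem[Atlas]{ATLAS} Conway, J. H., Curtis, R. T., Norton, S. P., Parker, R. A., and Wilson, R. A.,
Atlas of finite groups, Oxford University Press, 1985.

\bibitem[Ber]{Ber} Berkovich, V., \'Etale cohomology for non-Archimedean analytic spaces,
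{\it Publ. Math. IHES} {\bf 78} (1993), 5--161.

\bibitem[BO]{BO} Bouw, I., and Osserman, B., Some $4$-point Hurwitz numbers in positive characteristic,
arXiv:0906.1793.

\bibitem[CTT]{CTT} Cohen, A., Temkin, M., and Trushin, D., Morphisms of Berkovich curves and the
different function, {\it Adv. Math.} {\bf 303} (2016), 800--858.

\bibitem[Epp]{Epp} Epp, H., Eliminating wild ramification, {\it Invent. Math.} {\bf 19} (1973), 235--249.

\bibitem[Har]{Har} Harbater, D., Abhyankar's conjecture on Galois groups over curves,
{\it Invent. Math.} {\bf 117} (1994), 1--25.

\bibitem[HOPS]{HOPS} Harbater, D., Obus, A., Pries, R., and Stevenson, K., Abhyankar's conjectures in
Galois theory: current status and future directions, arXiv:1408.0859.

\bibitem[Ka-ESDE]{Ka-ESDE} Katz, N., Exponential sums and differential equations, Annals of Mathematics
Studies {\bf 124}, Princeton Univ. Press, 1990.

\bibitem[Ka-LGE]{Ka-LGE} Katz, N., Local-to-global extensions of representations of fundamental groups,
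{\it Ann. Inst. Fourier} {\bf 36} (1986), no.\ 4, 69--106.

\bibitem[KT]{KT} Katz, N., and Tiep, P. H., Monodromy groups of certain Kloosterman and hypergeometric
sheaves, arXiv:2005.09051.

\bibitem[Kim]{Kim} Kim, M., Geometric height inequalities and the Kodaira--Spencer map,
{\it Compositio Math.} {\bf 105} (1997), 43--54.

\bibitem[KN]{KN} Kimura, T., and Niitsuma, H., On Kunz's conjecture,
{\it J. Math. Soc. Japan} {\bf 34} (1982), 371--378.

\bibitem[Ku]{Ku} Kuhlmann, F.-V., A correction to Epp's paper ``Elimination of wild ramification'',
{\it Invent. Math.} {\bf 153} (2003), 679--681.

\bibitem[N]{N} Navarro, G., Characters and blocks of finite groups, Cambridge University Press, 1998.

\bibitem[Ray1]{Ray1} Raynaud, M., Rev\^etements de la droite affine en caract\'eristique $p>0$ et
conjecture d'Abhyankar, {\it Invent. Math.} {\bf 116} (1994), 425--462.

\bibitem[Ray2]{Ray2} Raynaud, M., Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$,
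{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999), 87--126.

\bibitem[SGA1]{SGA1} Grothendieck, A., Rev\^etements \'etales et groupe fondamental, Lecture Notes in
Math. {\bf 224}, Springer, 1971.

\bibitem[We]{We} Wewers, S., Three point covers with bad reduction,
{\it J. Amer. Math. Soc.} {\bf 16} (2003), 991--1032.

\end{thebibliography}
\end{document}
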